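\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\def\P{\mathbb P}\def\A{\mathbb A}\def\L{\mathbb L}\def\Z{\mathbb Z}
\def\C{\mathbb C}\def\O{\mathcal O}\def\E{\mathcal E}\def\T{\mathcal T}
\def\I{\mathcal I}\def\J{\mathcal J}\def\M{\mathcal M}\def\B{\mathcal B}
\def\KV{K_0(\mathrm{Var}/k)}

\title{Cutting and pasting Fano schemes of linear spaces on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fano schemes $F_r(X)$ of $r$-planes on a smooth complete intersection $X$ of two quadrics, over a field of any characteristic. When $X$ contains a maximal linear subspace defined over the field, we show that the decomposition of $[F_r(X)]$ conjectured by Belmans et al.\ is realized by a piecewise isomorphism, for every $r$ in the range of the conjecture. With no assumption on rational subspaces, we compute $[F_r(X)]$ for every $r$, after multiplication by an explicit power of $\L$, in terms of the isotropic quotients of finite length of the pencil.
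\end{abstract}

\maketitle

\section{Introduction}

Two quadrics in $\P^N$ that meet transversally cut out a variety $X$ whose maximal linear subspaces have dimension $g-1$, where $g=\lfloor N/2\rfloor$. The pencil they span determines a curve $C$ of genus $g$ if $N$ is odd, and a set $\Delta\subset\P^1$ of $2g+1$ points if $N$ is even. For $N$ odd and $r\le g-2$, over an algebraically closed field of characteristic zero, Belmans et al.\ conjectured that
\[
[F_r(X)]=\sum_{i=0}^{r+1}M_{g,r,i}\,[\Sym^iC]
\]
in the Grothendieck ring of varieties, and they proposed an analogue for $N$ even \cite[Conjecture B]{BBF}. Belmans showed that the polynomials $M_{g,r,i}\in\Z[\L]$ have nonnegative coefficients and are given by
\begin{equation}\label{eq:M}
M_{g,r,i}=\L^{ai}\,[x^{r+1-i}]\,\frac{1-\L^{2a+1}x^2}{(x)_a\,(\L^{a+2}x)_a},
\qquad a=g-r-1,\quad (x)_a=\prod_{j=0}^{a-1}(1-\L^jx)
\end{equation}
\cite[Appendix A]{JS}. Ji--Suzuki proved both identities for $r\le1$ over algebraically closed fields of characteristic $\ne2$, working modulo radicial surjections when $r=1$ \cite[Theorems 1.1 and 1.2]{JS}.

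We strengthen their theorems in two directions, each of which goes beyond the conjecture. The first replaces equality of classes by \emph{piecewise isomorphism}. We write $Y\approx Y'$ if $Y$ and $Y'$ can be partitioned into finitely many reduced locally closed subvarieties that are isomorphic in pairs. This implies $[Y]=[Y']$ in $\KV$, and the converse is false \cite{Bor}. If $p=\sum p_j\L^j$ has nonnegative integer coefficients, let $\A(p)$ be the disjoint union of $p_j$ copies of $\A^j$ for each $j$.

\begin{thm}\label{thm:odd}
Over any field $k$, let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics containing a $(g-1)$-plane defined over $k$. Then for $0\le r\le g-2$,
\[
F_r(X)\approx\bigsqcup_{i=0}^{r+1}\Sym^iC\times\A(M_{g,r,i}).
\]
\end{thm}

\begin{thm}\label{thm:even}
Over any field $k$, let $X\subset\P^{2g}$ be a smooth complete intersection of two quadrics containing a $(g-1)$-plane defined over $k$. Then for $0\le r\le g-1$,
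\[
F_r(X)\approx\bigsqcup_{i=0}^{r+1}\Hilb^i\Delta\times\A^{i(g-r-1)}\times\Gr(r+1-i,\,2g-r-1-i).
\]
\end{thm}

Here $\Hilb^i\Delta$ is finite \'etale of degree $\binom{2g+1}{i}$. Lemma~\ref{lem:curve} defines $C$ and $\Delta$ in every characteristic. The $(g-1)$-plane always exists if $k$ is algebraically closed.

The second direction removes the hypothesis on rational subspaces. The right-hand sides above have $k$-points while $F_r(X)$ may have none, so another formula is needed. Let $\P(\Lambda)\subset X$ be a linear subspace defined over $k$, with $s=\dim\Lambda\ge0$. Hyperbolic reduction along $\Lambda$ gives a vector bundle $\E$ of rank $e=N+1-2s$ on $\P^1$ and a section $q_\E$ of $(\Sym^2\E)(1)$, which defines a quadric fibration $\mathcal Q_\Lambda\to\P^1$. We allow $\Lambda=0$, in which case $\mathcal Q_\Lambda$ is the pencil itself.

Call a quotient $\T$ of $\E$ \emph{isotropic} if $q_\E$ maps to zero in $(\Sym^2\T)(1)$. The isotropic quotients of length $j$ form a constructible subset $H_j$ of the Quot scheme. Let $H_{j,w}\subset H_j$ be the locus where $\wedge^2\T$ has length $w$, and put
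\begin{equation}\label{eq:lambda}
h(x)=\sum_{j,w}[H_{j,w}]\L^wx^j,\qquad
\lambda(x)=\sum_i\lambda_ix^i=h(x)\prod_{j=0}^{e-2}\frac{(1-\L^jx)(1-\L^{j+1}x)}{1-\L^jx^2}.
\end{equation}
For example, $H_1=\mathcal Q_\Lambda$, and $H_j$ contains the sets of $j$ points of $\mathcal Q_\Lambda$ lying in distinct fibers.

\begin{thm}\label{thm:any}
Over any field $k$, let $X\subset\P^N$ be a smooth complete intersection of two quadrics, and let $\Lambda$ be as above, possibly zero. Then for $0\le r\le\lfloor N/2\rfloor-1$,
\[
[F_r(X)]=\sum_{i=0}^{r+1}\lambda_i\,\L^{i(s-r-1)}\binom{N-r-1-i}{r+1-i}_{\L}
\]
in $\KV[\L^{-1}]$. More precisely, the equality holds in $\KV$ once both sides are multiplied by $\L^{(r+1)(r+2)}$.
\end{thm}

For $r=s=0$ this is the blow-up formula for the total space of the pencil. For $r=1$, the closest earlier result is Shah's flip over $\C$, which expresses $\L^2[F_1(X)]$ through the Hilbert square of $X$ and the relative Fano scheme of lines \cite{Shah}.

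Ji--Suzuki analyze a birational map from $F_r(X)$ to a symmetric power of a hyperbolic reduction. We project from a maximal linear subspace instead. This makes the equations of $F_r(X)$ linear and leads to open subsets of Kronecker quiver Grassmannians. We compute these with subtractions, and then remove the subtractions by a cancellation lemma. For Theorem~\ref{thm:any}, we view $h(x)$ as a motivic Siegel series and imitate the classical unfolding of the Fourier coefficients of Siegel's Eisenstein series (see \cite{Kit}). Both arguments produce universal polynomials in $\L$, which we identify using the Betti numbers of $F_r(X)$ found by Chen--Vilonen--Xue \cite{CVX17,CVX20}.

Several other ingredients come from earlier work. Hyperbolic reduction was used in the Grothendieck ring by Kuznetsov--Shinder \cite{KS}. Our decompositions of Quot schemes follow Bifet and Str\o mme \cite{Bif,Str}, and the torus action on Kronecker quiver Grassmannians follows Cerulli Irelli--Esposito \cite{CE}. Lagrangian subbundles are described by principal parts in \cite{Hit}. For $r=g-2$ and $N$ odd, the conjectured identity was proved up to a class killed by $1+\L$ in \cite{BGM}. For other work on piecewise isomorphisms, see \cite{GLM,LS}.

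\subsection{Outline}
Section~\ref{sec:prelim} contains the cancellation lemma and background. Section~\ref{sec:any} proves Theorem~\ref{thm:any} with undetermined coefficients. Section~\ref{sec:proj} stratifies $F_r(X)$, and Section~\ref{sec:fibers} determines the fibers of the strata. Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:limits} says what remains open.

\subsection*{Notation}
Varieties may be reducible, and $\dim\emptyset=-\infty$. We put $n=N+1$, $m=r+1$ and $a=g-m$. The space $B=H^0(\P^1,\O(1))$ has basis $t_0,t_1$, and $t=t_1/t_0$. The length $\ell(\T)$ of a torsion sheaf is $h^0(\T)$. We write $\zeta(x)=\sum_j[\P^j]x^j=1/(x)_2$. An element of $\Z[\L]$ or $\Z[\L][[x]]$ is \emph{universal} if it depends only on the numerical data, and not on the field or the quadrics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Piecewise isomorphisms}
A \emph{piecewise morphism} is a collection of morphisms defined on the parts of a finite partition. We describe our maps on points over extension fields $k'/k$, using kernels, images and ranks. They are piecewise morphisms by generic flatness. Constructible sets are treated as varieties by partitioning them.

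\begin{lem}\label{lem:spread}
Let $f\colon Y\to Z$ be a piecewise morphism.
\begin{enumerate}
\item If the fiber over each scheme-theoretic point is piecewise isomorphic to the base change of a fixed variety $T$, then $Y\approx Z\times T$. In particular, $Y\approx Z$ if $f$ is bijective on $k'$-points for all $k'$.
\item If each fiber has class $p(\L)$ for a fixed polynomial $p$, then $[Y]=p(\L)[Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
At a generic point of $Z$, the hypothesis involves finitely many partitions and isomorphisms. These spread out to a neighborhood, and we conclude by noetherian induction.
\end{proof}

We will use this standard lemma without comment.

\begin{lem}\label{lem:cancel}
Let $k$ be perfect, and suppose $Y\sqcup Z\approx Y'\sqcup Z$. If $Y'$ contains a locally closed copy of $\A^d$ with $d>\dim Z$, then $Y\approx Y'$.
\end{lem}

\begin{proof}
The piecewise isomorphism identifies a dense open $\Omega\subset\A^d$ with a subvariety of $Y\sqcup Z$, which lies in $Y$ because $d>\dim Z$. Thus
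\[
Y\approx\Omega\sqcup Y_1,\qquad Y'\approx\Omega\sqcup Y_1',\qquad Y_1\sqcup Z\approx Y_1'\sqcup Z.
\]

We claim that $Z\approx Z_0\sqcup Z_1$ with $Z_0$ finite and $Z_1$ a constructible subset of $\Omega$. Take a component of $Z$ of positive dimension. As $k$ is perfect and $d>\dim Z$, its function field has generators $z_1,\dots,z_d$ with $z_1$ transcendental. Let $\Phi\neq0$ be a polynomial vanishing on $\A^d\setminus\Omega$. Since $k[z_1]$ is infinite, there are $p_2,\dots,p_d\in k[z_1]$ with $\Phi(z_1,z_2+p_2,\dots,z_d+p_d)\ne0$. These new generators embed a dense open subset of the component in $\Omega$. Remove this subset from $Z$ and the closure of its image from $\Omega$. The claim follows by noetherian induction.

Exchanging two closed points with isomorphic residue fields is a piecewise automorphism. We may therefore arrange that $Y_1\sqcup Z\approx Y_1'\sqcup Z$ maps $Z_0$ to $Z_0$, so that $Y_1\sqcup Z_1\approx Y_1'\sqcup Z_1$. Now add $\Omega\setminus Z_1$ to both sides.
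\end{proof}

\subsection{Hyperbolic reductions}\label{sec:hyp}
Let $X=\{q_0=q_1=0\}\subset\P(V)$ and $q=t_0q_0+t_1q_1$. Let $\P(\Lambda)\subset X$ with $\dim\Lambda=s$, and put $\bar V=V/\Lambda$. After splitting $V=\Lambda\oplus\bar V$ and choosing coordinates $z_i$ on $\Lambda$, we have
\begin{equation}\label{eq:q}
q=\sum_{i=1}^sz_il_i+\bar q,\qquad l_i\in\bar V^\vee\otimes B,\quad\bar q\in\Sym^2\bar V^\vee\otimes B.
\end{equation}
The $l_i$ define a map $l\colon\Lambda\otimes\O(-1)\to\bar V^\vee\otimes\O$. Let $\E=\coker l$, let $q_\E$ be the image of $\bar q$, and let $\mathcal Q_\Lambda\subset\operatorname{Proj}\Sym\E$ be its zero scheme.

\begin{lem}\label{lem:smooth}
$X$ is a smooth complete intersection if and only if $l$ is injective on all fibers and $\mathcal Q_\Lambda$ is a smooth divisor.
\end{lem}

\begin{proof}
The first condition says that the function $q(t_0,t_1,z,v)$ has no critical point with $(t_0,t_1)\ne0$ and $(z,v)\ne0$. A critical point with $v=0$ is a kernel vector of a fiber of $l$. A critical point with $v\ne0$ is a solution of $l_1=\dots=l_s=\bar q=0$ and $d\bar q+\sum z_i\,dl_i=0$, that is, a point where $\mathcal Q_\Lambda$ is not a smooth divisor.
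\end{proof}

From now on $X$ is smooth. Then $\E$ is a globally generated bundle of rank $e=n-2s$ and degree $s$. Its resolution identifies
\begin{equation}\label{eq:kron}
\bar V^\vee=H^0(\E),\qquad\Lambda=H^0(\E(-1)),\qquad l(\sigma)=t_1\sigma\otimes t_0-t_0\sigma\otimes t_1.
\end{equation}
Conversely, every globally generated $\E$ with a section $q_\E$ defining a smooth divisor comes from a smooth $X$: use \eqref{eq:kron} as a definition and lift $q_\E$ to some $\bar q$.

\begin{lem}\label{lem:curve}
Suppose $s=g$, so that $e\in\{1,2\}$. Over any extension field, every isotropic quotient of $\E$ has finite length and is locally cyclic. Moreover:
\begin{enumerate}
\item If $e=1$, then $\Delta:=\mathcal Q_\Lambda\subset\P^1$ is \'etale of degree $2g+1$, and $H_i\approx\Hilb^i\Delta$.
\item If $e=2$, then $C:=\mathcal Q_\Lambda$ is a smooth geometrically connected double cover of $\P^1$ of genus $g$, and $\Sym^iC\approx\bigsqcup_jH_{i-2j}\times\P^j$.
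\end{enumerate}
\end{lem}

In characteristic $\ne2$, these are the usual degeneracy locus and discriminant double cover \cite[Lemmas 2.4 and 2.12]{KS}.

\begin{proof}
If $e=1$, then $q_\E$ is a separable form of degree $2g+1$, and everything is clear. Let $e=2$, and let $\xi$ and $f$ be the tautological and fiber classes of the ruled surface. The class $2\xi+f$ of $C$ is ample, so the smooth curve $C$ is geometrically integral. The canonical class of the surface is $-2\xi+(g-2)f$, so $C$ has genus $g$.

An isotropic quotient of positive rank would give a section contained in $C$. One that is not locally cyclic would give a fiber contained in $C$. Both are impossible. Hence $H_i$ parametrizes the divisors of degree $i$ on $C$ that are embedded by $\pi\colon C\to\P^1$, or equivalently that contain no fiber of $\pi$. Every effective divisor $D$ is uniquely $D'+\pi^*Z$ with $D'$ of this kind. Here $Z$ is defined by the annihilator of $\coker(\O\to\pi_*\O_D)$, so it is rational over the same field as $D$.
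\end{proof}

\subsection{Betti numbers}
Keep $s=g$. Define $\tau_\mu\in\Z_{\ge0}[\L]$, with $\tau_\mu=0$ for $\mu<0$, by
\[
\sum_\mu\tau_\mu x^\mu=
\begin{cases}
1/(x)_{2a+1}&\text{if }e=1,\\
1/\bigl((x)_a(\L^{a+2}x)_a(1-\L^{2a}x^2)\bigr)&\text{if }e=2.
\end{cases}
\]
For $a\ge1$ and $\mu\geq0$, the degree of $\tau_\mu$ is $\mu(2a+e-1)$. Put
\[
T_r(X)=\bigsqcup_{i=0}^mH_i\times\A^{ai}\times\A(\tau_{m-i}).
\]

\begin{lem}\label{lem:target}
In the range of Theorem~\ref{thm:odd} or~\ref{thm:even}, $T_r(X)$ is piecewise isomorphic to the right-hand side of that theorem. If $k=\C$ and $a\ge1$, then $T_r(X)$ and $F_r(X)$ have the same virtual Poincar\'e polynomial.
\end{lem}

\begin{proof}
For $e=1$ we have $\tau_\mu=\binom{2a+\mu}{\mu}_\L$, and the first claim is the Schubert decomposition. For $e=2$, \eqref{eq:M} gives $\L^{ai}\tau_{m-i}=\sum_j[\P^j]M_{g,r,i+2j}$, and we apply Lemma~\ref{lem:curve}.

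Write Poincar\'e polynomials in a variable $z$, with $\L=z^2$. For $N=2g$, that of $F_r(X)$ is $\sum_i\binom{2g+1}{i}\L^{ai}\binom{2g-m-i}{m-i}_\L$ by \cite[Theorem 1.1]{CVX20}, as required. For $N=2g+1$, by \cite[Theorem 1.1]{CVX17} it is
\[
\sum_{\mu=0}^m\binom{2g}{m-\mu}z^{(2a+1)(m-\mu)}\beta_\mu,\qquad
\beta_\mu=(1-\L^{2a+2\mu})\frac{\prod_{j=\mu+1}^{2a+\mu-1}(1-\L^j)}{\prod_{j=1}^{2a}(1-\L^j)}.
\]
The identity
\[
(1-\L^{2a+\mu})(1-\L^{2a+\mu+1})-\L^{2a+1}(1-\L^{\mu-1})(1-\L^\mu)=(1-\L^{2a+1})(1-\L^{2a+2\mu})
\]
shows that $\beta_\mu=\binom{2a+1+\mu}{\mu}_\L-\L^{2a+1}\binom{2a-1+\mu}{\mu-2}_\L$. So the Poincar\'e polynomial of $F_r(X)$ is
\[
[x^m]\,\frac{(1+z^{2a+1}x)^{2g}(1-\L^{2a+1}x^2)}{(x)_{2a+2}}.
\]
By Lemma~\ref{lem:curve} and Macdonald's formula \cite{Mac}, $\sum[H_i]x^i$ has Poincar\'e series $(1+zx)^{2g}\zeta(x)/\zeta(x^2)$. Replacing $x$ by $\L^ax$ and multiplying by $\sum\tau_\mu x^\mu$ gives the series just displayed.
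\end{proof}

\section{The class of $F_r(X)$ over an arbitrary field}\label{sec:any}

For a piecewise regular function $f$ on $Y$, put $\Psi(Y,f)=[f=0]-[f=1]\in\KV$. This is a substitute for an exponential sum. If $Y\to Z$ has affine spaces as fibers and $f$ is affine on each of them, then the fibers on which $f$ is nonconstant contribute zero. If $f$ comes from $Z$ and all fibers have class $p(\L)$, then $\Psi(Y,f)=p(\L)\Psi(Z,f)$.

\subsection{Forms on sheaves of finite length}
In this subsection $\E$ is any bundle of rank $e$, and $q_\E$ is any section of $(\Sym^2\E)(1)$. A \emph{form} on a coherent sheaf $\mathcal G$ is an element of
\[
S(\mathcal G)=H^0\bigl((\Sym^2\mathcal G)(1)\bigr)^\vee.
\]
Let $O=k[t]\times\O_{\P^1,\infty}$, with the analogous ring after a field extension. Sheaves of finite length are $O$-modules of finite length, and vector bundles become free over $O$. Each effective divisor $D$ has a monic generator $f_D\in O$. After trivializing $\O(1)$ over $O$, a form on a sheaf $\T$ of finite length is a symmetric $k$-bilinear form $P$ with $P(fu,v)=P(u,fv)$ for $f\in O$. Its radical $\rad P$ is a submodule. All series in this subsection depend only on $(\E,q_\E)$ over $O$.

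If $\E=\E'\oplus Ov$, a quotient $\T$ of finite length is the same as a triple
\begin{equation}\label{eq:triple}
(\T',D,\xi),\qquad \T'=\operatorname{im}(\E'\to\T),\quad\T/\T'=O/f_D,\quad\xi=f_Dv\in\T'.
\end{equation}
By induction, these quotients have generating series $Q_e(y)=\prod_{j=0}^{e-1}\zeta(\L^jy)$.

Let $R_j$ be the value of $\Psi$ for the function $P(q_\E)$ on the pairs $(\T,P)$, where $\T$ is a quotient of length $j$ and $P$ is a nondegenerate form on it. Put $R(y)=\sum R_jy^j$. Form the same series using all $P$, degenerate or not. Summing first over $P\in S(\T)$ gives $h(\L y)$, because $\dim S(\T)=\ell(\T)+\ell(\wedge^2\T)$. Sorting the pairs by $\T/\rad P$ gives
\begin{equation}\label{eq:hR}
h(\L y)=R(y)Q_e(y).
\end{equation}

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $q_\E=0$, then $R(y)$ is a universal element of $\Z[\L][[y]]$, depending only on $e$.
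\item For the hyperbolic reductions of $X$, the series $\lambda(\L^{s+1}y)\in\KV[[y]]$ does not depend on $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that over $O$ we have $\E=\E'\oplus Ov$ and $q_\E=q'+vw$, with $q'\in\Sym^2\E'$ and $w\in\E'$. We claim that
\begin{equation}\label{eq:add}
h(\L y)=\sum_j\Psi\bigl(Y_j,P'(q')\bigr)(\L y)^j.
\end{equation}
Here $Y_j$ consists of the tuples $(\T',P',D,u)$ in which $\T'$ is a quotient of $\E'$, $P'\in S(\T')$, $\ell(\T')+\deg D=j$, and $u\in\rad P'$ satisfies $f_Du=w$.

Indeed, fix a triple \eqref{eq:triple}. A form $P$ on $\T$ consists of its restriction $P'$ to $\T'$ and the linear forms $\eta=P(v,\cdot)$ on $\T'$ and $\theta(f)=P(fv,v)$ on $O$. They are subject to
\[
\eta(f_Du)=P'(\xi,u)\quad(u\in\T'),\qquad\theta(f_Df)=\eta(f\xi)\quad(f\in O),
\]
and $P(q_\E)=P'(q')+\eta(w)$. The choice of $\theta$ contributes $\L^{\deg D}$. The pairs $(\xi,\eta)$ form the annihilator of the image of
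\[
\phi\colon\T'\to\T'^\vee\oplus\T',\qquad u\mapsto(-P'(u,\cdot),f_Du),
\]
which has dimension $\ell(\T')+\dim\ker\phi$. The function $\eta(w)$ vanishes on this space exactly when $(0,w)$ lies in the image of $\phi$. So the sum over $(\xi,\eta)$ contributes $\L^{\ell(\T')}[\phi^{-1}(0,w)]$. This proves \eqref{eq:add}.

(1) Take $q'=w=0$, and write $h_e$ for $h$ in rank $e$. Let $f_{D'}$ generate the annihilator of $u$. A point of $Y_j$ amounts to the quotient $\T'/Ou$ with a form, divisors $D'\le D$, and a surjection from $\ker(\E'\to\T'/Ou)\cong O^{e-1}$ onto $O/f_{D'}$. Sorting all maps $O^{e-1}\to O/f_{D'}$ by their image shows that these surjections, weighted by $x^{\deg D'}$, have series $\zeta(\L^{e-1}x)/\zeta(x)$. Hence
\[
h_e(\L y)=h_{e-1}(\L^2y)\,\zeta(\L y)\,\zeta(\L^{e+1}y^2)/\zeta(\L^2y^2).
\]
Now use induction and \eqref{eq:hR}.

(2) Suppose further that $\E'=\E''\oplus Ow$ and $q'\in\Sym^2\E''$, where $\E''\ne0$. Mark the series of $(\E'',q')$ with two primes. For a point of $Y_j$, regard $\T'$ as a quotient of $\E''\oplus Ou$, given by a triple $(\T'',D',\xi')$. The condition that $\E''$ and $w=f_Du$ generate $\T'$ says that $D$ and $D'$ are disjoint. The form $P'$ is a form on $\T'/Ou=\T''/O\xi'$, that is, a form $P''$ on $\T''$ with $\xi'\in\rad P''$. The triples $(\T'',P'',\xi')$ contribute $R''(\L y)Q_{e-2}(\L^2y)$, and the disjoint pairs $(D,D')$ contribute $\zeta(\L y)^2/\zeta(\L^2y^2)$. With $x=\L y$, equation \eqref{eq:hR} now gives
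\[
h(x)=h''(\L x)\,\zeta(x)\,\zeta(\L^{e-2}x)/\zeta(x^2).
\]
By \eqref{eq:lambda}, this says $\lambda(\L y)=\lambda''(\L^2y)$.

Finally, the $l_i$ in \eqref{eq:q} are part of a basis of $\bar V^\vee\otimes O$. Thus $q=q_\E+\sum_i(z_i+u_i)l_i$ over $O$, for suitable $u_i\in\bar V^\vee\otimes O$. Applying the previous paragraph $s$ times compares $\Lambda$ with $0$.
\end{proof}

\subsection{Lagrangian subbundles}
For a bundle $\E$, let $\B(\E)=\mathcal Hom(\Sym^2\E,\O(-3))$. Serre duality gives $H^1(\B(\E))=S(\E)$. A \emph{principal part} is a global section of the quotient of the sheaf of rational sections of $\B(\E)$ by $\B(\E)$. The residue pairing identifies the space of principal parts with $\bigcup_DS(\E|_D)$. Dividing by the radical, a principal part $\pi$ is thus the same as a pair $(\T,P)$ with $P$ nondegenerate. The kernel of $\E\to\T$ consists of the local sections $v$ for which $\pi(v,\cdot)$ has no pole. We put $\deg\pi=\ell(\T)$. The class of $\pi$ in $H^1(\B(\E))$ is the image of $P$ in $S(\E)$.

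An element $P\in S(\E)$ twists $\E^\vee(-3)\oplus\E$ into an extension
\[
0\to\E^\vee(-3)\to\M_P\to\E\to0
\]
with a nondegenerate alternating form valued in $\O(-3)$. Its local Lagrangian splittings form a $\B(\E)$-torsor. We fix signs so that the principal parts of rational sections of this torsor are those of class $P$.

\begin{lem}\label{lem:lag}
A Lagrangian subbundle $\mathcal N\subset\M_P$ determines a subbundle $\E_1\subset\E$ and a principal part $\pi$ of $\B(\E_1)$ of class $P|_{\E_1}$. For any such pair $(\E_1,\pi)$, the corresponding $\mathcal N$ form a torsor under $H^0(\B(\E_1))$, and
\[
\deg\mathcal N=\deg\bigl((\E/\E_1)^\vee(-3)\bigr)+\deg\E_1-\deg\pi.
\]
\end{lem}

\begin{proof}
Let $\E_1$ be the saturation of the image of $\mathcal N$ in $\E$. Then $\mathcal K=\mathcal N\cap\E^\vee(-3)$ equals $(\E/\E_1)^\vee(-3)$, and $\mathcal K^\perp/\mathcal K$ is the extension attached to $P|_{\E_1}$. Its Lagrangian subbundle $\mathcal N/\mathcal K$ is the saturation of a rational Lagrangian splitting. Such a splitting is determined by its principal part $\pi$ up to $H^0(\B(\E_1))$. Moreover, $\mathcal N/\mathcal K$ maps isomorphically onto the subsheaf of $\E_1$ on which $\pi$ has no pole, and this subsheaf has colength $\deg\pi$.
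\end{proof}

A form $P\in S(V^\vee\otimes\O)$ is a pair of symmetric bilinear forms on $V^\vee$. Let $S_i$ be the locus where their common kernel has codimension $i$.

\begin{lem}\label{lem:eis}
For $P\in S_i$, the class of the variety of Lagrangian subbundles of degree $-j$ in $\M_P$ is a universal polynomial $E_{j,i}\in\Z[\L]$. We have $E_{j,i}=0$ for $j<i$, and $E_{i,i}=1$.
\end{lem}

\begin{proof}
The summands of $\M_P$ have degrees in $[-3,0]$, and self-duality exchanges the degrees $c$ and $-3-c$. The sum $\J$ of the summands of degree $\ge-1$ therefore has rank $n$, and it is isotropic for degree reasons. Since $H^0(\M_P)$ is the common kernel of $P$, we have $\J\cong\O^{n-i}\oplus\O(-1)^i$. It is the unique subbundle of rank $n$ of maximal degree, which proves the last assertion.

Let $\E=\M_P/\J\cong\O(-3)^{n-i}\oplus\O(-2)^i$. Every subbundle $\E_1\subset\E$ has $S(\E_1)=0$. In particular, the torsor of Lagrangian splittings of $\M_P\to\E$ is trivial. Apply Lemma~\ref{lem:lag} to this presentation of $\M_P$. There is no condition on $\pi$, and $h^0(\B(\E_1))$ depends only on the rank and degree of $\E_1$. For given $j$, only finitely many ranks and degrees occur. The principal parts of given degree have a universal class by Lemma~\ref{lem:local}(1).

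It remains to see that the subbundles of $\E$ of given rank and degree have a universal class. Write $\E=\E'\oplus\O(c)$ with $c$ minimal. A subsheaf of $\E$ is given by subsheaves $\mathcal K'\subset\E'$ and $\mathcal K''\subset\O(c)$ and an element of $\Hom(\mathcal K'',\E'/\mathcal K')$. The corresponding $\Ext^1$ vanishes, so Riemann--Roch gives the dimension of this space. By induction on the rank of $\E$, the subsheaves of given rank and degree have a universal class. Sort the subsheaves by their saturation and use the series $Q_e$. Descending induction on the degree gives the same conclusion for subbundles.
\end{proof}

\begin{prop}\label{prop:universal}
There are $c_0,\dots,c_m\in\Z[\L]$, depending only on $N$ and $r$, such that for all $k$, $X$ and $\Lambda$,
\[
\L^{m(m+1)}[F_r(X)]=\sum_{i=0}^mc_i\,\L^{i(s+1)}\lambda_i\quad\text{in }\KV.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local}(2) we may take $\Lambda=0$, so that $\E=V^\vee\otimes\O$. Put $\Theta_i=\Psi(S_i,P(q))$. Consider the pairs $(U,P)$ with $U\in\Gr(m,V)$ and $P\in S(U^\vee\otimes\O)\subset S(\E)$. The second condition means that $U^\perp$ lies in the common kernel of $P$. As $S(U^\vee\otimes\O)$ has dimension $m(m+1)$, the two projections give
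\begin{equation}\label{eq:FTheta}
\L^{m(m+1)}[F_r(X)]=\sum_{i=0}^m\binom{n-i}{m-i}_\L\Theta_i.
\end{equation}

Next consider the pairs $(P,\mathcal N)$ with $\mathcal N\subset\M_P$ Lagrangian of degree $-j$. By Lemma~\ref{lem:eis}, the value of $\Psi$ for $P(q)$ on this variety is $\sum_iE_{j,i}\Theta_i$. We compute it again by fixing the pair $(\E_1,\pi)$ of Lemma~\ref{lem:lag}.

If $\E_1=\E$, then $\pi$ determines $P$ and $\mathcal N$, since $H^0(\B(\E))=0$. These terms contribute $R_j$.

If $\E_1\ne\E$, then $P$ runs over a coset of the annihilator of $H^0((\Sym^2\E_1)(1))$. The contribution is zero unless $q$ lies in this space of sections. Suppose it does, and choose a nonzero polynomial vector $v(t)$ annihilated by $\E_1$. Both $q_0+tq_1$ and its differential vanish at $v(t)$. Differentiating $(q_0+tq_1)(v(t))=0$ gives $q_1(v(t))=0$. Thus $v(t)$ is a singular point of $X$, a contradiction.

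We conclude that $R_j=\sum_{i\le j}E_{j,i}\Theta_i$. This system is unitriangular, so $\Theta_i$ is a universal combination of $R_0,\dots,R_i$. By \eqref{eq:lambda} and \eqref{eq:hR}, $R(y)$ is the product of $\lambda(\L y)$ and a universal series. Substituting in \eqref{eq:FTheta} finishes the proof.
\end{proof}

\section{Geometry of the projection from a maximal linear subspace}\label{sec:proj}

In this section and the next, $s=g$ and $e\in\{1,2\}$. For a weakly decreasing $\delta\in\Z^e$, put
\[
\O(\delta)=\bigoplus_i\O(\delta_i),\qquad|\delta|=\sum_i\delta_i,\qquad\mu=|\delta|-a.
\]
Let $H^\delta\subset H_{g-|\delta|}$ be the locus of isotropic quotients $\E/\I$ with $\I\cong\O(\delta)$.

For $\delta\ge0$, consider the pairs of subspaces
\begin{equation}\label{eq:KW}
\begin{gathered}
K\subset H^0(\O(\delta)(-1)),\qquad W\subset H^0(\O(\delta)),\\
B\cdot K\subset W,\qquad\dim K=\kappa,\qquad\dim W=\kappa+a+e.
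\end{gathered}
\end{equation}
They exist only if $0\le\kappa\le\mu$. Let $G_\kappa(\delta)$ be the variety of pairs for which $W$ generates $\O(\delta)$, and put
\[
\Gamma(\delta)=\bigsqcup_\kappa G_\kappa(\delta)\times\A^{(\mu-\kappa)(a-1)},
\]
omitting empty terms. This variety is defined over the prime field and does not depend on $X$.

The cokernel of $K\otimes\O(-1)\to W\otimes\O$ is a bundle of rank $a+e$ and degree $\kappa$. On $G_\kappa(\delta)$ it surjects onto $\O(\delta)$. If $a=0$, this forces $\kappa=\mu$, and $\Gamma(\delta)$ is a point.

\begin{prop}\label{prop:strat}
We have $F_r(X)\approx\bigsqcup_{\delta\ge0}H^\delta\times\A^{a(g-|\delta|)}\times\Gamma(\delta)$.
\end{prop}

\begin{proof}
To $U\in\Gr(m,V)$ attach $K=U\cap\Lambda$, the image $\bar U\subset\bar V$, and $W=\bar U^\perp\subset H^0(\E)$. Put $\kappa=\dim K$ and $j=\dim\bar U=m-\kappa$. Then $\dim W=\kappa+a+e$ and $\dim\Lambda/K=a+j$. The subspaces $U$ with given $(K,W)$ are the graphs of the maps $\psi\colon\bar U\to\Lambda/K$. By \eqref{eq:q} and \eqref{eq:kron}, $q$ vanishes on $U$ if and only if
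\[
B\cdot K\subset W\qquad\text{and}\qquad\partial\psi=-\bar q|_{\bar U},
\]
where $\partial\colon(\Lambda/K)\otimes\bar U^\vee\to\Sym^2\bar U^\vee\otimes B$ is the linear map induced by $l$.

Assume $B\cdot K\subset W$. Let $\I\subset\E$ be the subsheaf generated by $W$. Then $\T=\E/\I$ is the cokernel of $(\Lambda/K)\otimes\O(-1)\to\bar U^\vee\otimes\O$, so there is an exact sequence
\begin{equation}\label{eq:pres}
(\Lambda/K)\otimes\bar U^\vee\otimes\O\to\Sym^2\bar U^\vee\otimes\O(1)\to(\Sym^2\T)(1)\to0.
\end{equation}
Its first map induces $\partial$ on global sections. If $\psi$ exists, then $\T$ is isotropic.

Conversely, suppose $\T$ is isotropic. By Lemma~\ref{lem:curve} it is locally cyclic of some finite length $i$. Away from its support, the Koszul map from $\wedge^2(\Lambda/K)\otimes\O(-1)$ surjects onto the kernel of the first map in \eqref{eq:pres}. This kernel therefore has no $H^1$. Neither does the image of that map, which is globally generated. Thus $\coker\partial=H^0((\Sym^2\T)(1))$, which has dimension $i$. So $\psi$ exists, and the solutions form an affine space of dimension
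\[
j(a+j)-j(j+1)+i=(m-i-\kappa)(a-1)+ai.
\]

Finally, $\I\cong\O(\delta)$ with $\delta\ge0$ and $|\delta|=g-i$, so $\mu=m-i$. The inclusion $B\cdot K\subset W$ implies $K\subset H^0(\I(-1))$. The pairs $(K,W)$ that give a fixed $\I$ thus form a copy of $G_\kappa(\delta)$.
\end{proof}

Proposition~\ref{prop:strat} involves only the strata with $\delta\ge0$. The next lemma accounts for the others.

\begin{lem}\label{lem:reflect}
If $e=2$ and $\delta_1>\delta_2\ge0$, then $H^{(\delta_1,\delta_2)}\approx H^{(\delta_1,-1-\delta_2)}$.
\end{lem}

\begin{proof}
Let $c\in\{\delta_2,-1-\delta_2\}$, and take $\T=\E/\I$ in $H^{(\delta_1,c)}$ over any extension field. Write $\I$ as the image of $(\sigma,\alpha)\colon\O(\delta_1)\oplus\O(c)\to\E$. Locally $\I$ has a basis $x_1,fx_2$, where $x_1,x_2$ is a basis of $\E$. It follows that
\[
0\to\wedge^2\I\to\I\otimes\E\to\Sym^2\E\to\Sym^2\T\to0
\]
is exact. Since $H^1((\wedge^2\I)(1))=0$, we can write
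\[
q_\E=\sigma\sigma'+\alpha\alpha',\qquad\sigma'\in H^0(\E(\delta_1+1)),\quad\alpha'\in H^0(\E(c+1)),
\]
and $\alpha'$ is unique modulo multiples of $\sigma$.

Let $\I'$ be the image of $(\sigma,\alpha')\colon\O(\delta_1)\oplus\O(-1-c)\to\E$. It depends only on $\I$: as $\delta_1>c$, the only changes of generators are rescalings and the addition of a multiple of $\sigma$ to $\alpha$. The quotient $\E/\I'$ is isotropic, so it has finite length by Lemma~\ref{lem:curve}. Hence $\I'\cong\O(\delta_1)\oplus\O(-1-c)$. The expression for $q_\E$ is symmetric in $\alpha$ and $\alpha'$, so the construction is an involution.
\end{proof}

For $\delta\ge0$, put
\[
\tau(\delta)=\begin{cases}\tau_\mu&\text{if }e=1,\\
\tau_\mu+\L^{a(2\delta_2+1)}\tau_{\mu-2\delta_2-1}&\text{if }e=2.\end{cases}
\]
When $\delta_1=\delta_2$, the second summand is zero. Every stratum of $H_i$ with $i\le m$ has $|\delta|\ge0$, so one with a negative entry has the form $H^{(\delta_1,-1-\delta_2)}$ with $\delta_1>\delta_2\ge0$. Lemma~\ref{lem:reflect} therefore gives
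\begin{equation}\label{eq:Tstrat}
T_r(X)\approx\bigsqcup_{\delta\ge0}H^\delta\times\A^{a(g-|\delta|)}\times\A(\tau(\delta)).
\end{equation}

\section{The varieties $\Gamma(\delta)$}\label{sec:fibers}

Fix $a\ge1$ and let $\delta\ge0$. Let $G^\infty_\kappa(\delta)\supset G_\kappa(\delta)$ be the variety of pairs \eqref{eq:KW} for which $W$ generates the fiber of $\O(\delta)$ at $\infty$. Put
\[
d_\kappa(\delta)=\kappa a+(a+e)(\mu-\kappa).
\]

\begin{lem}\label{lem:cells}
$G^\infty_\kappa(\delta)\approx\A(p)$ for a universal polynomial $p$ of degree at most $d_\kappa(\delta)$.
\end{lem}

\begin{proof}
In $\Gr(\kappa,|\delta|)\times\Gr(\kappa+a+e,|\delta|+e)$, the condition $B\cdot K\subset W$ is the vanishing of a section of a bundle of rank $2\kappa(\mu-\kappa)$. The expected dimension is $d_\kappa(\delta)$. The cokernel of the differential of this section is the $\Ext^1$ from the Kronecker representation $(K,W)$ to the quotient representation. Under Beilinson's equivalence with $D^b(\P^1)$, the former is a vector bundle. The latter is a complex in degrees $-1$ and $0$ whose zeroth cohomology is $\O(\delta)/W\O$, a torsion sheaf on $G_\kappa^\infty(\delta)$. So the $\Ext^1$ vanishes, and $G^\infty_\kappa(\delta)$ is smooth of the expected dimension.

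The space $H^0(\O(\delta))$ has a basis $t^c\epsilon_i$ with $0\le c\le\delta_i$. Those with $c<\delta_i$ span $H^0(\O(\delta)(-1))$, and the condition on $(K,W)$ reads $K+tK\subset W$. Let $\mathbb G_m$ act on $t^c\epsilon_i$ with weight $2(\delta_i-c)+i$. This action preserves the condition. The weights are distinct, so the fixed points are pairs of coordinate subspaces.

The $e$ vectors of lowest weight are the $t^{\delta_i}\epsilon_i$, and $W$ generates the fiber at $\infty$ exactly when it projects onto their span. This property passes to the limit at $0$. By the Bia\l ynicki-Birula theorem \cite{BB,Hes}, $G^\infty_\kappa(\delta)$ is a union of affine cells, one for each fixed point. Their dimensions are determined by the tangent weights, which do not depend on $k$ because the section is transverse.
\end{proof}

\begin{lem}\label{lem:stable}
There are universal $p,p'\in\Z_{\ge0}[\L]$ with $\deg p<d_\kappa(\delta)$ such that $G_\kappa(\delta)\sqcup\A(p)\approx\A(p')$.
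\end{lem}

\begin{proof}
Let $Q(\delta',\delta)$ be the variety of subsheaves of $\O(\delta)$ that are isomorphic to $\O(\delta')$ and equal to $\O(\delta)$ near $\infty$. It is empty unless $\delta'\le\delta$. It has dimension at most $ec$, where $c=|\delta|-|\delta'|$.

We claim that it is a universal union of affine spaces, up to piecewise isomorphism. For $e=1$ it is $\A^c$. For $e=2$, such a subsheaf is generated by twisted sections $\sigma_1,\sigma_2$ whose values at $\infty$ form a basis. If $\delta_1'=\delta_2'$, prescribing these values makes the generators unique, and we get an affine space. If $\delta_1'>\delta_2'$, the line spanned by $\sigma_1(\infty)$ ranges over a point or $\P^1$. Given this line, prescribe both values at $\infty$. Then $\sigma_1$ ranges over an affine space, and $\sigma_2$ over an affine space modulo the multiples of $\sigma_1$ vanishing at $\infty$. All these dimensions depend only on $\delta$ and $\delta'$.

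Sorting pairs by the subsheaf that $W$ generates gives
\[
G^\infty_\kappa(\delta)\approx G_\kappa(\delta)\sqcup\bigsqcup_{\delta'\ge0,\ \delta'\ne\delta}Q(\delta',\delta)\times G_\kappa(\delta').
\]
By induction on $|\delta|$, we have polynomials $p_{\delta'},p'_{\delta'}$ for each $\delta'$ that occurs. Add $\bigsqcup Q(\delta',\delta)\times\A(p_{\delta'})$ to both sides. The left side becomes a union of affine spaces by Lemma~\ref{lem:cells}. The right side becomes $G_\kappa(\delta)\sqcup\bigsqcup Q(\delta',\delta)\times\A(p'_{\delta'})$. Each term in the last union has dimension at most
\[
ec+d_\kappa(\delta')=d_\kappa(\delta)-ac<d_\kappa(\delta).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gamma}
Over any field, $\Gamma(\delta)\approx\A(\tau(\delta))$.
\end{prop}

\begin{proof}
Both sides are empty if $\mu<0$, and both are a point if $\mu=0$. Let $\mu\ge1$. We have $d_\kappa(\delta)+(\mu-\kappa)(a-1)\le\mu(2a+e-1)$. Lemma~\ref{lem:stable} therefore gives universal $p,p'$ with
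\begin{equation}\label{eq:stable}
\Gamma(\delta)\sqcup\A(p)\approx\A(p'),\qquad\deg p<\mu(2a+e-1)=\deg\tau_\mu.
\end{equation}

We show that $\gamma(\delta):=p'-p$ equals $\tau(\delta)$, by induction on $|\delta|$. Since $\gamma(\delta)$ is universal, we may work over $\C$. Take $\E=\O(\delta)$ and $q_\E=\sum_if_i\epsilon_i^2$, where the forms $f_i$ have degree $2\delta_i+1$ and squarefree product. This section defines a smooth divisor, so by Section~\ref{sec:hyp} it comes from a smooth $X$ with $g=|\delta|$. Let $r=\mu-1$. By Proposition~\ref{prop:strat} and \eqref{eq:Tstrat},
\[
[F_r(X)]-[T_r(X)]=\sum_{\delta'\ge0}[H^{\delta'}]\,\L^{a(g-|\delta'|)}\bigl([\Gamma(\delta')]-\tau(\delta')\bigr).
\]
The terms with $|\delta'|<g$ vanish by induction. The only other term is $\gamma(\delta)-\tau(\delta)$, because $H_0=H^\delta$ is a point. The left side has zero Poincar\'e polynomial by Lemma~\ref{lem:target}. Hence $\gamma(\delta)=\tau(\delta)$.

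Now \eqref{eq:stable} reads $\Gamma(\delta)\sqcup\A(p)\approx\A(\tau(\delta))\sqcup\A(p)$, with $\deg p<\deg\tau(\delta)$. Apply Lemma~\ref{lem:cancel} over the prime field, and extend scalars.
\end{proof}

\section{Proofs of the main theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
We have $\Gamma(\delta)\approx\A(\tau(\delta))$ for all $\delta\ge0$. For $a\ge1$ this is Proposition~\ref{prop:gamma}, and for $a=0$ and $e=1$ both sides are a point. Proposition~\ref{prop:strat} and \eqref{eq:Tstrat} give $F_r(X)\approx T_r(X)$, and Lemma~\ref{lem:target} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We must show that the polynomials in Proposition~\ref{prop:universal} are
\[
c_i=\L^{(m+1)(m-i)}\binom{N-m-i}{m-i}_\L.
\]
It suffices to verify the theorem on examples that determine the $c_i$. We use examples with $s=g$, for which $h(x)=\sum[H_i]x^i$ by Lemma~\ref{lem:curve}.

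Let $N=2g$. Then $\lambda_i=[\Hilb^i\Delta]$, and the formula holds by Theorem~\ref{thm:even}. Work over $\mathbb F_p$. First take $q_\E$ irreducible. Then take it to be a product of two irreducible forms of degrees $i$ and $2g+1-i$, for $1\le i\le m$. Counting points determines $c_0(p)$ in the first case and $c_0(p)+p^{i(g+1)}c_i(p)$ in the second. As $p$ is any prime, the $c_i$ are determined.

Let $N=2g+1$ and $k=\C$. Then $\lambda(x)=h(x)(1-x)(1-\L x)/(1-x^2)$, and the right side of the theorem is $[x^m]\,\lambda(\L^ax)/(x)_{2a+2}=[T_r(X)]$. For $a\ge1$ this is $[F_r(X)]$, as shown above. By Lemma~\ref{lem:curve} and \cite{Mac}, the Hodge--Deligne series of $\lambda(x)$ is
\[
(1-ux)^g(1-vx)^g(1-uvx^2).
\]
For $i\le g$, the coefficient of $x^i$ is the Hodge--Deligne polynomial of the primitive part of $H^i(\operatorname{Jac}C)$. For $a=0$ we have $F_r(X)\cong\operatorname{Jac}C$ \cite{Reid}, so the formula holds for Hodge--Deligne polynomials by the Lefschetz decomposition. Finally, for $i\leq g$ the coefficient of $x^i$ is homogeneous of degree $i$ and involves $u^i$. These coefficients are therefore linearly independent over $\Z[uv]$, which determines the $c_i$.
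\end{proof}

\subsection{Consequences of Theorems~\ref{thm:odd} and~\ref{thm:even}}

\begin{cor}
Let $k$ be algebraically closed, of any characteristic. Then \cite[Conjecture B]{BBF} and its even analogue hold in $\KV$. If $N$ is even, $F_r(X)$ is piecewise isomorphic to a disjoint union of affine spaces that depends only on $N$ and $r$.
\end{cor}

\begin{proof}
$X$ contains a $(g-1)$-plane: this is due to Reid in characteristic $\ne2$ \cite{Reid}, and follows in characteristic $2$ by specialization. So Theorems~\ref{thm:odd} and~\ref{thm:even} apply.
\end{proof}

\begin{cor}
Let $C$ be a complex hyperelliptic curve of genus $g\ge2$. The moduli space of stable rank $2$ bundles on $C$ with fixed determinant of odd degree is piecewise isomorphic to
\[
\bigl(\A^{g-1}\times\Sym^{g-1}C\bigr)\sqcup\bigsqcup_{i=0}^{g-2}\bigl(\A^i\sqcup\A^{3g-3-2i}\bigr)\times\Sym^iC.
\]
\end{cor}

\begin{proof}
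The moduli space is $F_{g-2}(X)$ by \cite{DR}. Take $a=1$ in \eqref{eq:M}.
\end{proof}

\begin{cor}
Let $k$ be a finite field of odd characteristic. Then the conclusion of Theorem~\ref{thm:odd} holds for every smooth complete intersection of two quadrics $X\subset\P^{2g+1}$. In particular,
\[
|F_r(X)(k)|=\sum_iM_{g,r,i}(|k|)\,|(\Sym^iC)(k)|\qquad(0\le r\le g-2),
\]
with no need to extend $k$.
\end{cor}

\begin{proof}
$F_{g-1}(X)$ is a torsor under the Jacobian of $C$ \cite{Wang}, so it has a $k$-point by Lang's theorem.
\end{proof}

\section{The scope of the results}\label{sec:limits}

The varieties on the right of Theorem~\ref{thm:odd} must in general be cut further before they can be placed inside $F_r(X)$. For $g=2$ and $r=0$ one of them is $\A^3$. But a smooth complex intersection of two quadrics in $\P^5$ is not a compactification of $\A^3$ \cite{Fur}.

For $\Lambda=0$, the proof of Proposition~\ref{prop:universal} uses smoothness of $X$ only to show that the generic member of the pencil is not a cone. So this case of Theorem~\ref{thm:any} also holds for singular base loci, as long as the pencil has a smooth member.

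If $X$ contains an $r$-plane defined over $k$, we can take $s\ge r+1$, and both sides of Theorem~\ref{thm:any} then lie in $\KV$. Theorems~\ref{thm:odd} and~\ref{thm:even} show that they are equal there when $s=g$ and $r\le g-2$. We have not proved that the factor $\L^{(r+1)(r+2)}$ can be dropped in general.

\end{document}
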